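\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\newcommand{\Had}{H_{\mathrm{ad}}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{All symmetries of the third Painlev\'e system arising from
the modified Pohlmeyer-Lund-Regge hierarchy of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a modified Pohlmeyer-Lund-Regge hierarchy to every simple Lie
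algebra $\fg$. Its similarity reduction is a Hamiltonian system with two
commuting affine Weyl groups of symmetries, and for $\mathfrak{sl}_2$ it is
the third Painlev\'e equation. For every $\fg$ of rank at least two and all
values of the parameters, we prove that each birational transformation between
such systems which is linear in the times belongs to an explicit extension of
these two groups. In particular, the system determines $\fg$ and the orbit of
its parameters.
\end{abstract}

\section{Introduction}

Many symmetries of Painlev\'e equations are inherited from soliton
hierarchies. This is so for the systems of Noumi and Yamada \cite{NY}, and
Liu, Wu and Zhang \cite{LWZ} have constructed affine Weyl group actions on
reductions of the Drinfeld-Sokolov hierarchies of general affine type. For the
third Painlev\'e equation, Kikuchi \cite{K} used a hierarchy with both positive
and negative flows, the modified Pohlmeyer-Lund-Regge (mPLR) hierarchy of
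$\mathfrak{sl}_2$. He recovered Okamoto's group \cite{O} from a left and a
right action of the affine Weyl group and two further involutions.

Such constructions produce symmetries, but they do not show that there are no
others. For the second Painlev\'e equation this was proved recently, for all
parameters, by Eagles and Nagloo \cite{EN}. For equations of higher order the
question was raised by Tsuda, in the cases of the Garnier system \cite{T1} and
of the $\mathrm{P_{III}}$-chain \cite{T2}. Here we extend Kikuchi's group to
all simple Lie algebras, and we answer the corresponding question for the
resulting systems.

Let $\fg$ be a complex simple Lie algebra of rank $\ell$, with Cartan
subalgebra $\fh$, roots $\Delta$, Weyl group $W$, and coroot and coweight
lattices $Q^\vee\subset P^\vee$. Let $G\supset H$ and $\Gad\supset\Had$ be the
simply connected and the adjoint group with their maximal tori. We write
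$R=R_\fh+\sum_\gamma R_\gamma e_\gamma$ for $R\in\fg$, where
$(e_\gamma,e_{-\gamma})=1$, and put
$\rho_u(R)=\sum_{\gamma\in\Delta}R_\gamma e_\gamma\,d\log\gamma(u)$.
The \emph{third Painlev\'e system} $\mathrm{P_{III}}(\fg;\alpha,\beta)$ is
\begin{equation}
\label{system}
\left\{
\begin{aligned}
 dR&=[\rho_u(R),R]-[du,\Ad_gv]-[u,\Ad_g\,dv],\\
 dg&=\rho_u(R)\,g+g\,\rho_v(\bar R),
\end{aligned}
\right.
\qquad R_\fh=\alpha,\quad \bar R_\fh=\beta,
\end{equation}
where $\bar R=\Ad_g^{-1}R$. The times $(u,v)$ run over
$\cT=\fh_{\rm reg}\times\fh_{\rm reg}$, and $\alpha,\beta\in\fh$ are
parameters. The unknown $(R,g)\in\fg\times\Gad$ is taken modulo the action
$(R,g)\mapsto(\Ad_aR,\,agb^{-1})$ of $\Had\times\Had$. The order of the system
is $2(\dim\fg-2\ell)$.

By a \emph{B\"acklund transformation} between two such systems we mean a
birational map of the total spaces (times and unknowns) which covers a linear
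isomorphism of the time spaces and sends solutions to solutions. We do not
require it to be canonical, to come from a gauge transformation, or to deform
with the parameters. Our main result, Theorem \ref{main}, lists all B\"acklund
transformations for $\ell\ge2$ and arbitrary complex $\alpha,\beta$. The
hypothesis $\ell\ge2$ is used in the proof, so we add nothing to the classical
case $\ell=1$.

For matrices, \eqref{system} is an equation of Jimbo, Miwa and Ueno
\cite{JMU}. Its asymptotics were studied by Wang and Xu \cite{WX}, and the
translations in its symmetry group are the Schlesinger transformations of
\cite{JM}. For general $\fg$ we use Boalch's theory of Stokes data \cite{B}.
The new point is the completeness of the group, which to our knowledge has not
been published for any $\fg$ of rank at least two. The proof uses an analogue
of Goldman's twist flows \cite{G}. The passage from a twist to its flow through
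an irrational rotation is borrowed from the ergodic theory of character
varieties \cite{GX}, and the last step uses the degeneration familiar from
\cite{J,WX}. Algebraic automorphisms of $\mathrm{SL}_2$ character varieties
were classified in \cite{MS}. The maps that we meet are at first only
holomorphic and only partly defined, so a different argument is needed.

Section 2 derives \eqref{system} from the hierarchy, and Section 3 describes
its monodromy data. In Section 4 we construct the symmetry group and state the
main theorem. Section 5 introduces the twist flows, and Section 6 contains the
proof of the theorem.

\section{The hierarchy and its similarity reduction}

\subsection{Sato-Wilson equations}

Put $\Xi=\sum_{n\ge1}t_n\zeta^n$ and $\bar\Xi=\sum_{n\ge1}\bar t_n\zeta^{-n}$,
with times $t_n,\bar t_n\in\fh$. For $P\in\Gad[[\zeta^{-1}]]$ with
$P(\infty)=1$ and $\bar P\in\Gad[[\zeta]]$ we consider
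\begin{equation}
\label{SW}
\begin{gathered}
 dP=\Omega P-P\,d\Xi,\qquad d\bar P=\Omega\bar P-\bar P\,d\bar\Xi,\\
 \Omega=(\Ad_P\,d\Xi)_{\ge0}+(\Ad_{\bar P}\,d\bar\Xi)_{<0},
\end{gathered}
\end{equation}
where the subscripts refer to powers of $\zeta$. Write $\bar P(0)=n^{-1}b$ with
$n$ lower unipotent and $b$ upper triangular. The equations satisfied by
$(nP,n\bar P)$ form the \emph{mPLR hierarchy} of $\fg$. For $\mathfrak{sl}_2$
it is the hierarchy of \cite{K}, and the return to $(P,\bar P)$ is the Miura
transformation of that paper. We work with $(P,\bar P)$ throughout.

\subsection{Similarity reduction}

Let $\mathcal E=\sum_n n(t_n\partial_{t_n}-\bar t_n\partial_{\bar t_n})$. The
similarity conditions are
\begin{equation}
\label{sim}
 \zeta\partial_\zeta P=[\alpha,P]+\mathcal EP,\qquad
 \zeta\partial_\zeta\bar P=\alpha\bar P-\bar P\beta+\mathcal E\bar P .
\end{equation}

\begin{proposition}
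Let $(t_1,\bar t_1)=(u,v)\in\cT$, and let the other times vanish. Then
\eqref{SW}, \eqref{sim} are equivalent to \eqref{system}, by $g=\bar P(0)$ and
$R=\alpha+[P_1,u]$, where $P=1+P_1\zeta^{-1}+\cdots$.
\end{proposition}
\begin{proof}
The equations say that $Y=P\zeta^\alpha e^{u\zeta}$ and
$Y=\bar P\zeta^\beta e^{v/\zeta}$ both satisfy
\begin{equation}
\label{Lax}
\begin{aligned}
 \partial_\zeta Y&=AY,& A&=u+R\zeta^{-1}-(\Ad_gv)\zeta^{-2},\\
 dY&=\Omega Y,& \Omega&=\zeta\,du+\rho_u(R)+(\Ad_g\,dv)\zeta^{-1}.
\end{aligned}
\end{equation}
The first two orders of the first equation at $\zeta=0$ give
$\bar R_\fh=\beta$ and $\bar R_\gamma=\gamma(v)\bar P_{1,\gamma}$, where
$\bar P=g(1+\bar P_1\zeta+\cdots)$. The constant term of the equation for
$d\bar P$ is then the equation for $dg$. The coefficient of $\zeta^{-1}$ in
$dA=\partial_\zeta\Omega+[\Omega,A]$ is the equation for $dR$.

Conversely, \eqref{system} implies this compatibility condition, and
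$\partial_\zeta Y=AY$ has unique formal solutions of the two stated forms. For
each of them $Y^{-1}(dY-\Omega Y)$ is $\fh$-valued and independent of $\zeta$.
Comparing constant terms, we find that it vanishes.
\end{proof}

For $\mathfrak{sl}_2$ the reduction is the third Painlev\'e equation of type
$D_6^{(1)}$ \cite[Section 5]{K}. In general, identify $\fg\times\Gad$ with
$T^*\Gad$ by right translations. The differential equations \eqref{system} are
Hamilton's equations for the one-form
$$
 \sum_{\gamma>0}\bigl(R_\gamma R_{-\gamma}\,d\log\gamma(u)
 +\bar R_\gamma\bar R_{-\gamma}\,d\log\gamma(v)\bigr)
 -(du,\Ad_gv)-(u,\Ad_g\,dv).
$$
The phase space is the symplectic quotient of
$N=\{(R,g)\mid R_\fh=\alpha,\ \bar R_\fh=\beta\}$ by $\Had\times\Had$, which
acts freely on a dense open set.

\begin{lemma}
\label{phase}
$N$ is irreducible of dimension $2|\Delta|$, and the map $N\to\fh/W$ given by
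the class of $R$ is onto.
\end{lemma}
\begin{proof}
For fixed $g$ the conditions on $R$ are linear of rank $2\ell-\delta$, where
$\delta=\dim(\fh\cap\Ad_g\fh)$. Such a $g$ lies, up to the normalizer of
$\Had$, in the centralizer of $\fh\cap\Ad_g\fh$. This is a Levi subgroup of
codimension at least $2\delta$. So the part of $N$ with $\delta>0$ has
dimension less than $2|\Delta|$ and contains no component. The rest is an
affine bundle over an open subset of $\Gad$.

Let $e_-$ be the sum of the negative simple root vectors. By Kostant
\cite{Ko}, $e_-+\fh+\fn_+$ consists of regular elements and meets every regular
class. Conjugation by $\exp\fn_+$ changes the $\fh$-component arbitrarily.
Hence we can choose $R$ and $\bar R$ in any one regular class.
\end{proof}

\section{Monodromy data}

From now on $\ell\ge2$. A closed subset of a connected complex manifold is
called \emph{thin} if it has the form $Z_1\cup Z_2$, with $Z_1$ a proper
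analytic subset and $Z_2$ a proper analytic subset of the complement of $Z_1$.
An irreducible analytic set that is not contained in a thin set remains
irreducible when the latter is removed. ``General'' means ``outside a thin
set''.

\subsection{Stokes data}

A direction $\theta$ is \emph{admissible} if
$\mathrm{Im}(e^{\ii\theta}\gamma(u))\ne0$ for all roots. It defines a chamber,
in which the positive roots are those with negative imaginary part. Let
$\gamma_1,\dots,\gamma_\ell$ be the simple roots, $x_{\pm i}(\cdot)$ the
corresponding root subgroups, and $U_\pm$ the maximal unipotent subgroups. The
canonical solution $Y_\infty\sim P\zeta^\alpha e^{u\zeta}$ of
$\partial_\zeta Y=AY$ in the direction $\theta$ has monodromy
$$
 M=S_+hS_-\in\cS:=U_+hU_-\subset G,\qquad h=e^{2\pi\ii\alpha}.
$$
In the same way a direction at $\zeta=0$ gives a solution $Y_0=Y_\infty C$,
$C\in\Gad$. Its monodromy $\bar M=C^{-1}MC$ lies in a set $\bar\cS$, formed with
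$e^{2\pi\ii\beta}$ and the chamber at $0$. For each $i$ we write
\begin{equation}
\label{Levi}
 M=N_+\,x_i(E_i)\,h\,x_{-i}(F_i)\,N_-,
\end{equation}
where $N_\pm$ lie in the unipotent radicals of the two opposite parabolic
subgroups with Levi roots $\pm\gamma_i$. We use three standard facts; see
\cite{JMU} for matrices and \cite[Sections 2, 3]{B} for $G$-valued Stokes data.

\begin{itemize}
\item[(M1)] The pair $(M,C)$ is holomorphic in $(u,v,R,g)$, and for fixed
$(u,v)$ it determines $(R,g)$. A family solves \eqref{system} if and only if
$(M,C)$ is constant as long as the directions remain admissible.

\item[(M2)] When $e^{\ii\theta}\gamma_i(u)$ crosses the real axis
counterclockwise, $(M,C)$ becomes $(KMK^{-1},KC)$ with $K=x_{-i}(F_i)$. For
general $u$, the elements $K$ met while $\theta$ increases by $2\pi$ are the
Stokes factors, and together with $h$ they determine $M$. The same holds at
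$\zeta=0$.

\item[(M3)] Let data $(M,C)$ depend holomorphically on a point of a connected
manifold, and continue them over the universal cover of $\cT$ by (M2). The
points of the product where they do not come from a pair $(R,g)$ form an
analytic set. If this set is proper, $(R,g)$ is meromorphic on the product.
\end{itemize}

For matrices (M3) is due to Malgrange and Miwa \cite{Ma,Mi}, and the proof
carries over as follows. After conjugation by the formal exponentials, the
Stokes jumps are unipotent and flat at the poles. Interpolating them with
cut-off functions of $\arg\zeta$ gives a $\bar\partial$-operator that is
holomorphic in the data and the times. We obtain a holomorphic family of
$G$-bundles on $\mathbb P^1$ with connections. A member comes from a pair
$(R,g)$ exactly when the bundle is trivial. This can be tested in a faithful
representation, where Malgrange's theorem on families of vector bundles
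applies.

\subsection{The monodromy manifold}

In the coordinates $\log S_\pm$, conjugation by $\Had$ is a linear action on
$\cS$ with weights $\Delta$. We call $M$ \emph{stable} if its orbit is closed
and its stabilizer is trivial. Since $\ell\ge2$, the other points lie in
finitely many coordinate subspaces of codimension at least two. Let
$\widetilde\cM$ be the set of pairs $(M,C)$ with $M\in\cS$ and
$\bar M\in\bar\cS$ both stable, and put
$\cM=\widetilde\cM/(\Had\times\Had)$. Regular functions separate the points of
$\cM$. Stability is preserved by the changes (M2), because they are equivariant
isomorphisms.

\begin{lemma}
\label{Betti}
\begin{itemize}
\item[(i)] The pairs $(M,C)$ for which $M$ or $\bar M$ is not stable, or is not
a regular element of $G$, form a set of dimension at most $2|\Delta|-2$.
\item[(ii)] $\widetilde\cM$ is smooth and irreducible of dimension
$2|\Delta|$. The class map $\cM\to H/W$ is a submersion where $M$ is regular,
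and its general fibres are irreducible.
\item[(iii)] If an irreducible hypersurface of $\cS$ dominates $H/W$, its
inverse image in $\widetilde\cM$ is irreducible.
\end{itemize}
\end{lemma}
\begin{proof}
After right translation, the tangent space of $\cS$ at $M$ is
$\Ad_{S_+}(\fn_++\fn_-)$, with orthogonal complement $\Ad_{S_+}\fh$. The
orthogonal complement of the tangent space of the conjugacy class is the
centralizer of $M$. For $X\in\fh$, the element $\Ad_{S_+}X$ centralizes $M$ if
and only if $X$ centralizes $hS_-S_+$, that is, both $S_+$ and $S_-$. Hence the
conjugation map $\Gad\times\cS\to G$ has corank $\delta(M)$, the dimension of
the stabilizer of $M$ in $\Had$. Applying this to $\bar\cS$, we see that the
projection $(M,C)\mapsto M$ has local fibre dimension at most
$|\Delta|+\delta(\bar M)$, and is a submersion where $\delta(\bar M)=0$.

The set $\delta(M)=\delta>0$ has codimension at least $2\max(\delta,2)$ in
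$\cS$. So the pairs with $\delta(M)\ge\delta(\bar M)$ and $\delta(M)>0$ have
dimension at most $2|\Delta|-2$, and the same is true with $M$ and $\bar M$
exchanged. On the remaining set both projections and both conjugation maps are
submersions. The nonregular elements have codimension three in $G$, and
$G\to H/W$ is a submersion at regular elements \cite{S}. This proves (i) and
the smoothness statements.

The product $x_1(1)\cdots x_\ell(1)h$ lies in $U_-\dot cU_-$, for some
representative $\dot c=\dot s_1\cdots\dot s_\ell$ of a Coxeter element. So the
subset $x_1(1)\cdots x_\ell(1)hU_-$ of $\cS$ is conjugate to $\dot cU_-$. The
latter contains Steinberg's cross-section $\prod_i\dot s_ix_{-i}(\IC)$, which
maps isomorphically onto $H/W$ \cite{S}. Thus $\cS\to H/W$ has a section. As
$\cS$ is smooth and irreducible, the general fibres are irreducible. The same
holds for $\bar\cS$.

If the class of $M$ is general, the fibre of $\widetilde\cM\to\cS$ over $M$ is
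a torus bundle over a general fibre of $\bar\cS\to H/W$, with its nonstable
points removed. It is therefore irreducible. Since $\widetilde\cM\to\cS$ is a
submersion, the remaining assertions follow.
\end{proof}

By (M1) and Lemmas \ref{phase} and \ref{Betti}, a general $(R,g)$ has its data
in $\widetilde\cM$. So (M3) applies to $\widetilde\cM$, and the general points
of $\cM$ correspond bijectively to the general solutions.

\section{Action of the extended affine Weyl groups}

\subsection{Basic transformations}

Let $\Gamma$ be the group of diagram automorphisms of $\fg$, and put
$$
 \Lambda=\{(\lambda,\mu)\in P^\vee\times P^\vee\mid\lambda-\mu\in Q^\vee\}.
$$
For $w\in W$, $\vartheta\in\Gamma$, $c\in\IC^\times$ and
$(\lambda,\mu)\in\Lambda$ we consider the following table.
\begin{equation}
\label{table}
\begin{array}{c|cccc|c}
 & u&v&\alpha&\beta&(R,g)\\ \hline
 w^{\rm L}&wu&v&w\alpha&\beta&(\Ad_{\dot w}R,\ \dot wg)\\
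 w^{\rm R}&u&wv&\alpha&w\beta&(R,\ g\dot w^{-1})\\
 \vartheta&\vartheta u&\vartheta v&\vartheta\alpha&\vartheta\beta
   &(\vartheta R,\ \vartheta g)\\
 \sigma&v&u&-\beta&-\alpha&(-\bar R,\ g^{-1})\\
 D_c&cu&v/c&\alpha&\beta&(R,\ g)\\
 T_{\lambda,\mu}&u&v&\alpha+\lambda&\beta+\mu&\text{defined below}
\end{array}
\end{equation}

\begin{theorem}
\label{exist}
For all $\alpha,\beta$, the rows of \eqref{table} define B\"acklund
transformations. They give an action of the group
$$
 \cG=\Lambda\rtimes\bigl((W\times W\times\IC^\times)\rtimes
 (\Gamma\times\langle\sigma\rangle)\bigr).
$$
\end{theorem}
\begin{proof}
The first five rows come from automorphisms of $\fg$, changes of frame, and the
substitutions $\zeta\mapsto1/\zeta$ and $\zeta\mapsto c\zeta$ in \eqref{Lax}.

For the last row, note that $\epsilon=e^{2\pi\ii\lambda}=e^{2\pi\ii\mu}$ is
central in $G$. The map $(M,C)\mapsto(\epsilon M,C)$ identifies the monodromy
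manifolds for $(\alpha,\beta)$ and $(\alpha+\lambda,\beta+\mu)$. For general
data both sides are realized, and we define $T_{\lambda,\mu}$ by this
correspondence. It sends solutions to solutions.

To see that it is rational, let $Y'$ denote the canonical solutions of the
image. The $\Gad$-valued function $\Pi=Y'Y^{-1}$ is the same for all canonical
solutions. It is single-valued and of polynomial growth at $0$ and $\infty$,
hence a Laurent polynomial of bounded degree. In the adjoint representation,
$$
 \Pi P\zeta^{-\lambda}=1+O(\zeta^{-1})\ \text{ at }\infty,\qquad
 \Pi\bar P\zeta^{-\mu}=O(1)\ \text{ at }0 .
$$
These are linear equations for $\Pi$, with coefficients rational in
$(u,v,R,g)$. If $\Pi_1$ is another solution, then $\Pi_1\Pi^{-1}$ is regular at
$0$ and equal to $1$ at $\infty$, so $\Pi_1=\Pi$. Thus $\Pi$ and
$T_{\lambda,\mu}$ are rational. The inverse is $T_{-\lambda,-\mu}$, and the
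relations of $\cG$ follow from the uniqueness of $\Pi$.
\end{proof}

The subgroup $(Q^\vee\times Q^\vee)\rtimes(W\times W)$ is the product of the
left and the right affine Weyl group. For $\mathfrak{sl}_2$, the rows of
\eqref{table} other than $D_c$ generate the same group of transformations of
times and parameters as
$s_0^{\rm L},s_1^{\rm L},s_0^{\rm R},s_1^{\rm R},\pi,\sigma$ in \cite{K}.

Every automorphism of $\fg$ that preserves $\fh$ acts as an element of $\cG$.
Let $\vartheta_0$ be the Chevalley involution and put
$\iota=D_{-1}\vartheta_0$. It fixes the times and sends $(\alpha,\beta)$ to
$(-\alpha,-\beta)$. After a half turn of $\theta$ the monodromy is $S_-S_+h$,
so $\iota$ replaces $M$ by $\vartheta_0(S_-S_+h)$, up to conjugation by $H$.
In particular, $\iota$ exchanges the hypersurfaces $E_i=0$ and $F_i=0$.

\subsection{Completeness}

\begin{theorem}
\label{main}
Let $\fg$ and $\fg'$ be simple Lie algebras of rank at least two, and let
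$\alpha,\beta,\alpha',\beta'$ be arbitrary. Let $\varphi$ be a B\"acklund
transformation from $\mathrm{P_{III}}(\fg;\alpha,\beta)$ to
$\mathrm{P_{III}}(\fg';\alpha',\beta')$. Then $\fg\simeq\fg'$. After the two
algebras and their Cartan subalgebras are identified, $\varphi$ is given by an
element of $\cG$ which sends $(\alpha,\beta)$ to $(\alpha',\beta')$.
\end{theorem}

For example, the systems of types $B_\ell$ and $C_\ell$, $\ell\ge3$, have the
same order and the same singular hyperplanes, but no B\"acklund transformation
relates them. Reading off the elements of $\cG$ that fix the times, we also
obtain the following.

\begin{corollary}
For $\ell\ge2$, the B\"acklund transformations which fix the times are
$T_{\lambda,\mu}$ and $T_{\lambda,\mu}\iota$. Hence
$\mathrm{P_{III}}(\fg;\alpha,\beta)$ and $\mathrm{P_{III}}(\fg;\alpha',\beta')$
are birationally equivalent over $\IC(u,v)$ if and only if
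$(\alpha',\beta')\in\pm(\alpha,\beta)+\Lambda$.
\end{corollary}

\section{Twist flows}

\subsection{Monodromy around a root hyperplane}

Choose $k_i$ with $k_i^2=\gamma_i(h)$. The factor $x_i(E_i)hx_{-i}(F_i)$ in
\eqref{Levi} is the product of an element of $H$ that centralizes the subgroup
$\mathrm{SL}_2$ of $\gamma_i$, and of the element
$$
 M_i=\begin{bmatrix}k_i+E_iF_i/k_i&E_i/k_i\\ F_i/k_i&1/k_i\end{bmatrix}
$$
of that subgroup. We put
\begin{equation}
\label{trace}
 J_i=\mathrm{tr}\,M_i=k_i+k_i^{-1}+E_iF_i/k_i,\qquad
 A_i=M_i-\tfrac12J_i\in\fg .
\end{equation}
The \emph{twist field} $\xi_i$ is the vector field with the flow
$$
 (M,C)\longmapsto(e^{\tau A_i}Me^{-\tau A_i},\ e^{\tau A_i}C).
$$
The flow fixes $M_i$ and $\bar M$ and conjugates $N_\pm$. It is equivariant,
so it preserves stability and descends to $\cM$. We have such a field for each
simple root of each chamber reached by continuation, and at each of the two
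poles.

Let $b^{\pm1}$ be the eigenvalues of $M_i$, with $b^2\ne1$. The flow on $\cM$
depends only on $z=e^{\tau(b-1/b)}$, and we write it as $m\mapsto z\cdot m$.
Applying (M2) twice, we find that a positive loop around the hyperplane
$\gamma_i(u)=0$ acts through $K=h^{-1}x_i(E_i)hx_{-i}(F_i)\in HM_i$. Its action
on $\cM$ is therefore
\begin{equation}
\label{loop}
 B_i(m)=b^2\cdot m .
\end{equation}

If $j$ is not a neighbour of $i$ in the Dynkin diagram, $E_j$ and $F_j$ are
constant along $\xi_i$. If it is a neighbour, put
$n=-\gamma_j(\gamma_i^\vee)$, and write $E_j(z)$, $F_j(z)$, $J_j(z)$ for the
values along the flow.

\begin{lemma}
\label{string}
Let $j$ be a neighbour of $i$.
\begin{itemize}
\item[(i)] For general $M$, the functions $z^{n/2}E_j(z)$ and $z^{n/2}F_j(z)$
are polynomials of degree $n$, and their $2n$ zeros are distinct and nonzero.
The function $J_j(z)$ is a Laurent polynomial in which exactly the powers
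$z^{-n},\dots,z^n$ occur.
\item[(ii)] The function $\xi_iE_j/E_j$ equals $-\frac n2(k_i-k_i^{-1})$ on
$F_i=0$, and is not constant on $E_i=0$.
\item[(iii)] For general $M$, the factor $K$ of (M2) and all coordinates $E,F$
of the next chamber are determined by $k_i$ and by the functions $E_l,F_l$
$(1\le l\le\ell)$ along the flow of $\xi_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p=\sum_{a=0}^np_ae_{\gamma_j+a\gamma_i}$ be the component of $\log N_+$ in
the irreducible $\mathrm{SL}_2$-module generated by $e_{\gamma_j}$. Let $q$ be
the component of $\log N_-$ in the dual module. Then $E_i,F_i,p,q$ are part of
a coordinate system on $\cS$, and $E_j$ is a nonzero constant times $p_0$. The
flow replaces $p$ by $\Ad(e^{\tau A_i})p$.

The functional $p\mapsto p_0$ is the $n$-th power of a linear form on $\IC^2$.
If $E_iF_i\ne0$, this form is not an eigenvector of $A_i$. So the functional
has a nonzero component in each of the $n+1$ eigenlines, and the coefficients
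of $z^{n/2}E_j(z)$ are linear coordinates for $p$. The same holds for $F_j$ and
$q$. This gives (i). Differentiation gives
$$
 \xi_iE_j=-\frac n2\Bigl(k_i-\frac1{k_i}+\frac{E_iF_i}{k_i}\Bigr)E_j
 +\kappa F_ip_1
$$
with a constant $\kappa\neq0$, which proves (ii).

In the next chamber, the simple root $-\gamma_i$ has the coordinates $F_i$ and
$E_i/k_i^2$. The coordinates of the simple root $\gamma_j+n\gamma_i$ are
components of $\Ad_Kp$ and $\Ad_Kq$, and the other coordinates do not change.
This proves (iii).
\end{proof}

We call $m\in\cM$ \emph{good} for $i$ if $|b|=1$ and $b^2$ is not a root of
unity. The good points fill uncountably many level sets of $J_i$. Hence they do
not lie in a thin set, and a holomorphic identity on the complement of a thin
set holds as soon as it holds at general good points.

\begin{lemma}
\label{thin}
Let $Z=Z_1\cup Z_2\subset\cM$ be thin, with $Z_1$ and $Z_2$ invariant under
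$B_i$. The $\xi_i$-orbit of a good point outside $Z$ does not meet $Z$.
\end{lemma}
\begin{proof}
The set of $z$ with $z\cdot m\in Z_1$ is a closed discrete subset of
$\IC^\times$. By \eqref{loop} it is invariant under an irrational rotation, so
it is empty. The same argument then applies to $Z_2$.
\end{proof}

\subsection{The span of the twist fields}

\begin{lemma}
\label{span}
At a general point of $\cM$, the twist fields of all chambers at both poles
span the tangent space of the fibre of $\cM\to H/W$.
\end{lemma}
\begin{proof}
We first show that the functions $J_j$ of all chambers at $\infty$ locally
determine $M$ modulo $\Had$. Take a curve through a general point on which they
are all constant. Use $\Had$ to make $E_1,\dots,E_\ell$ constant on it. Then
the $F_j$ are constant too. The values $J_j(b^{2a})=J_j\circ B_i^a$,
$a\in\IZ$, are among the given functions. So the Laurent polynomial $J_j(z)$ is
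constant on the curve. By Lemma \ref{string}(i) the same is true of the factors
$E_j(z)$ and $F_j(z)$. Lemma \ref{string}(iii) now takes us to the next
chamber. After a full turn of $\theta$ we find that all Stokes factors are
constant, and hence so is $M$.

Since \eqref{system} is Hamiltonian, a dense open subset of $\cM$ carries a
symplectic form $\varpi$ that is invariant under all $B_i$. Let
$\eta=z\partial_z$, and let $\psi_z$ be the map $m\mapsto z\cdot m$ with $z$
held constant. By \eqref{loop}, at a point $m$ we have
$$
 \varpi=(B_i^a)^*\varpi=\psi_z^*\varpi
 +a\,d\log b^2\wedge\psi_z^*\bigl(\varpi(\eta,\cdot)\bigr),
 \qquad z=b(m)^{2a}.
$$
At a good point, let $a\to\infty$ in such a way that $z\to1$. We obtain
$d\log b^2\wedge\varpi(\eta,\cdot)=0$. Hence $\xi_i$ is proportional to the
Hamiltonian field of $J_i$.

It follows that the twist fields span the symplectic orthogonal of the fibre of
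the map $m\mapsto(M\bmod\Had,\ \bar M\bmod\Had)$. On this fibre $C$ varies by
the centralizer of $M$, so its dimension is $\ell$. The span therefore has
codimension $\ell$. It is tangent to the fibre of the class map, which has the
same codimension.
\end{proof}

\section{Proof of the completeness theorem}

We transfer $\varphi$ to the monodromy manifolds. The twist flows will show
that, up to $\cG$, it fixes $M$ and $\bar M$. The rationality of $\varphi$ will
then show that it fixes $C$. Primes refer to the target system.

\subsection{The induced map on monodromy data}

Let $L$ be the linear map of the times. Let $X^0$ be a Zariski open subset of
the total space, lying over $\cT\cap L^{-1}\cT'$, on which $\varphi$ is an
isomorphism onto its image. By (M3), the points of $\cM$ whose solution never
meets $X^0$ form a proper analytic set $Z_1$. For $m\notin Z_1$, the solution
lies in $X^0$ over a connected dense set of times in the universal cover. Its
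image is a solution, and so has well-defined monodromy data. Let $Z_2$ be the
set where these data are not stable. By Lemma \ref{Betti}(i),
$Z=Z_1\cup Z_2$ is thin. Treating $\varphi^{-1}$ in the same way, we obtain a
biholomorphic map
$$
 \Phi:\cM\setminus Z\longrightarrow\cM'\setminus Z'
$$
that commutes with continuation along paths of times. The sets $Z_1$ and $Z_2$
are invariant under continuation.

By \eqref{loop} and Lemma \ref{string}(i), a loop around a root hyperplane acts
nontrivially. A small loop around any other hyperplane acts trivially. So $L$
identifies the two arrangements of root hyperplanes. Each of them is a product
of two irreducible arrangements. After composing with $\sigma$ if necessary, we
therefore have $L(u,v)=(L_1u,L_2v)$.

\subsection{The Stokes data}

\begin{proposition}
\label{local}
There are an isomorphism $\vartheta:\fg\to\fg'$ with $\vartheta(\fh)=\fh'$, a
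number $c\ne0$ and a central element $\epsilon$ with the following properties.
We have $L_1=c\vartheta|_\fh$. If the target is described in the direction
$\theta-\arg c$, then $M'=\epsilon\,\vartheta(M)$ up to conjugation by $H'$.
Moreover $\Phi$ carries twist fields at $\infty$ to twist fields.
\end{proposition}
\begin{proof}
The map $L_1$ and its complex conjugate $\bar L_1$ have the same effect on the
root hyperplanes. So every root is an eigenvector of the transpose of
$\bar L_1^{-1}L_1$, and this map is scalar. Thus $L_1=cL_0$ with $L_0$ real.
With the direction $\theta-\arg c$ on the target, chambers and crossings
correspond. We number the simple roots so that
$\gamma_i'\circ L_0=\kappa_i\gamma_i$ with $\kappa_i>0$. Then
$\Phi B_i=B_i'\Phi$.

\emph{Step 1: $\Phi$ preserves the traces and the twist fields.}
Let $m$ be a general point that is good for $i$. By Lemma \ref{thin},
$\Phi(z\cdot m)$ is defined for all $z\in\IC^\times$. The function $J_i'$ is
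constant on this curve, because it is invariant under $z\mapsto b^2z$. Let $b'$
be a corresponding eigenvalue; as $m$ is general, $b'^2\ne1$. On this level set
of $J_i'$, a regular function $f$ on $\cM'$ is a finite sum of functions $f_a$
with $f_a(z\cdot m')=z^af_a(m')$. The holomorphic functions
$\hat f_a(z)=f_a(\Phi(z\cdot m))$ on $\IC^\times$ satisfy
\begin{equation}
\label{eigen}
 \hat f_a(b^2z)=b'^{2a}\hat f_a(z).
\end{equation}
Take $f=J'_j$ for a neighbour $j$ of $i$ in the target. Then $\hat f_1\ne0$ by
Lemma \ref{string}(i). Its Laurent series shows that $b'^2$ is an integral
power of $b^2$. In particular $\Phi(m)$ is good. By symmetry, $b^2$ is also a
power of $b'^2$. So we may choose $b'$ with $b'^2=b^2$. Now \eqref{eigen} gives
$\hat f_a(z)=z^a\hat f_a(1)$ for every $f$, that is,
$\Phi(z\cdot m)=z\cdot\Phi(m)$.

It follows that $(J_i'\circ\Phi)^2=J_i^2$ on the connected set
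$\cM\setminus Z$. Changing the sign of $k_i'$ if necessary, we get
\begin{equation}
\label{preserve}
 J_i'\circ\Phi=J_i,\qquad \Phi_*\xi_i=\xi_i'\qquad(1\le i\le\ell).
\end{equation}
For $j\ne i$, the degree of $J_j(z)$ along $\xi_i$ is
$-\gamma_j(\gamma_i^\vee)$. Hence the two Cartan matrices agree, and we
identify $\fg'$ with $\fg$ by their Chevalley generators. A power of $L_0$
fixes every root hyperplane. For neighbours $i,j$ the sum $\gamma_i+\gamma_j$
is a root, so $\kappa_i=\kappa_j$. Thus $L_0$ is a positive scalar, which we
absorb in $c$.

\emph{Step 2: the reducible level set.}
By \eqref{trace}, a level set of $J_j$ in $\cS$ is irreducible, except for the
level $k_j+k_j^{-1}$. That one has the two components $E_j=0$ and $F_j=0$. Let
$i$ be a neighbour of $j$. By Lemma \ref{string}(i), each of these irreducible
hypersurfaces meets the general orbit of $\xi_i$. The class of $M$ is constant
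on an orbit, so each of them dominates $H/W$. By Lemma \ref{Betti}(iii) it
defines an irreducible hypersurface of $\cM$, and by Lemma \ref{thin} the
latter is not contained in $Z$.

So $J_j$ has exactly one reducible level set in $\cM\setminus Z$, and likewise
on the target. Therefore
\begin{equation}
\label{kplus}
 k_j'+k_j'^{-1}=k_j+k_j^{-1},
\end{equation}
and $\Phi$ maps $E_j=0$ either to $E'_j=0$ or to $F'_j=0$. In the first case we
call the node $j$ \emph{direct}. The assertion of the proposition holds for
$\iota$, with $\vartheta=\vartheta_0$ and $c=-1$, and it is stable under
composition. Replacing $\varphi$ by $\iota\varphi$ if necessary, we may
therefore assume that some node is direct.

\emph{Step 3: all nodes are direct, and $k'_i=k_i$.}
Let $j$ be direct and let $i$ be a neighbour of $j$. On a general good orbit of
$\xi_i$, the polynomials $z^{n/2}E_j(z)$ and $z^{n/2}E_j'(z)$ have degree $n$
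and the same $n$ zeros. So they are proportional, and
\begin{equation}
\label{logder}
 (\xi_i'E_j'/E_j')\circ\Phi=\xi_iE_j/E_j
\end{equation}
holds identically. By Lemma \ref{string}(ii), $\Phi$ must map $F_i=0$ to
$F_i'=0$, and $k_i'-k_i'^{-1}=k_i-k_i^{-1}$. Hence $i$ is direct, and
$k_i'=k_i$ by \eqref{kplus}. The Dynkin diagram is connected and every node has
a neighbour, so this holds for all $i$. In particular $h'=\epsilon h$ with
$\epsilon$ central.

\emph{Step 4: the Stokes factors agree.}
For general $m$, choose representatives of $m$ and $\Phi(m)$ with $E_l'=E_l$
for all $l$. Then $F_l'=F_l$ by \eqref{preserve}. By \eqref{preserve} and
\eqref{logder}, these equalities persist along the flow of any $\xi_i$. Lemma
\ref{string}(iii) shows that $K'=K$ at the crossing of $\gamma_i$, and that all
coordinates of the next chamber agree. In that chamber the node $-\gamma_i$ is
direct, since its hypersurfaces are $F_i=0$ and $E_i=0$. So Steps 1--3 apply
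there without any use of $\iota$, and we can continue. After a full turn of
$\theta$ all Stokes factors agree. Hence $M'=\epsilon M$.
\end{proof}

We apply Proposition \ref{local} to $\varphi$ and to $\sigma\varphi\sigma$.
After identifying $\fg'$ with $\fg$ and composing with an element of $\cG$, we
have
$$
 L(u,v)=(u,c\vartheta v),\qquad M'=\epsilon_1M,\qquad
 \bar M'=\epsilon_2\vartheta(\bar M),
$$
modulo $H$. Now $M$ is conjugate to $\bar M$, and $M'$ to $\bar M'$. Hence
$\epsilon_1s\in W(\epsilon_2\vartheta(s))$ for general $s\in H$. One element of
$W$ must serve for all $s$. It follows that $\epsilon_1=\epsilon_2$ and
$\vartheta|_\fh\in W$. We compose with some $w^{\rm R}$ to remove $\vartheta$.
Then $(\alpha'-\alpha,\beta'-\beta)\in\Lambda$, and we compose with a
translation to make it zero.

We are left with a transformation of $\mathrm{P_{III}}(\fg;\alpha,\beta)$ to
itself, with $L(u,v)=(u,cv)$. Fix $\log c$, and identify $\cM'$ with $\cM$ by
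continuation along the path $(u,c^\tau v)$, $0\le\tau\le1$. Then $\Phi$
commutes with all twist flows, and it fixes $M$ and $\bar M$ modulo $H$. By
stability there is a unique $y=y(M,C)\in\Gad$, holomorphic over
$\cM\setminus Z$, such that
\begin{equation}
\label{twist}
 \Phi(M,C)=(M,yC),\qquad yMy^{-1}=M .
\end{equation}

\subsection{The connection matrix}

The following proposition completes the proof of Theorem \ref{main}, since by
(M1) it shows that the normalized $\varphi$ is the identity.

\begin{proposition}
In \eqref{twist} we have $c=1$, and for the choice $\log c=0$ we have $y=1$.
\end{proposition}
\begin{proof}
\emph{Step 1: $y$ is a function of $M$.}
Since $\Phi$ commutes with the twist flows, these flows change the pair $(M,y)$
only by simultaneous conjugation. By Lemmas \ref{span} and \ref{Betti}(ii), the
conjugacy class of the pair is constant on each general fibre of
$\cM\setminus Z\to H/W$. So there are a dense open set $H^0\subset H$ of
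regular elements and a $W$-equivariant holomorphic map $f:H^0\to\Had$ such that
$y=f(M)$. Here $f$ is extended to the conjugates of $H^0$ by equivariance.

\emph{Step 2: the limit of small times.}
Fix general $(u,v)$. We apply $\varphi$ at the times $(xu,xv)$, keeping $(R,g)$
fixed and letting $x\to0$. Assume that $e^{2\pi\ii R}$ is conjugate to a point
of $H^0$. The image is computed in two stages.

First we solve \eqref{system} along the path $(xu,xc^\tau v)$. The equations
$$
 \frac{dR}{d\tau}=-x^2\log c\;[u,\Ad_g\,c^\tau v],\qquad
 \frac{dg}{d\tau}=\log c\;g(\bar R-\beta)
$$
are holomorphic at $x=0$. So the end point is holomorphic in $x$, and at $x=0$
it equals $(R,\,c^Rgc^{-\beta})$.

Next let $Y$ solve $\partial_\zeta Y=AY$ for this end point, with $Y(1)=1$, and
let $M_x$ be its monodromy. Both are holomorphic in $x$, and $Y=\zeta^R$ at
$x=0$. The function $Yf(M_x)Y^{-1}$ is single-valued on $\IC^\times$, and at
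$x=0$ it is the constant $f(e^{2\pi\ii R})$. For small $x$ it therefore has a
Birkhoff factorization $\Pi_-^{-1}\Pi_+$, holomorphic in $x$, with $\Pi_+$
regular at $0$ and $\Pi_-(\infty)=1$. The gauge transformations by $\Pi_-$ and
by $\Pi_+$ give one and the same equation of the form \eqref{Lax}. Its
canonical solutions are $\Pi_-Y_\infty$ and $\Pi_+Y_0$, so its data are
$(M,yC)$. By (M1) it is the image under $\varphi$. At $x=0$ we have $\Pi_-=1$
and $\Pi_+=f(e^{2\pi\ii R})$. Hence, modulo $\Had\times\Had$,
\begin{equation}
\label{limit}
 \lim_{x\to0}\varphi(R,g)=\bigl(R,\ f(e^{2\pi\ii R})\,c^Rg\bigr).
\end{equation}

As $\varphi$ is rational in $(x,R,g)$, its limit is rational in $(R,g)$. The
right side of \eqref{limit} has the same $R$ and $\bar R$ as $(R,g)$, and in
general these have trivial stabilizers in $\Had$. So $f(e^{2\pi\ii R})c^R$
itself is rational on $N$. By Lemma \ref{phase},
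$$
 r(\nu)=f(e^{2\pi\ii\nu})\,c^\nu\in\Had
$$
is a rational function of $\nu\in\fh$. It satisfies
$r(\nu+\lambda)=c^\lambda r(\nu)$ for $\lambda\in Q^\vee$. For a rational
function this forces $c^\lambda=1$ in $\Had$, and then $r$ is periodic and
hence constant. Since $\ell\ge2$, some Cartan integer equals $-1$, and so
$c=1$. We now take $\log c=0$. Then $f=r$ is a constant, and it is fixed by
$W$.

\emph{Step 3: the constant is $1$.}
This needs proof because $\Had^W$ is nontrivial in type $B_\ell$. Suppose that
$\gamma(r)\ne1$ for a root $\gamma$. We shall find a point outside $Z$ at which
$y$ cannot be continuous.

Choose a polynomial $Q(x,R,g)$, not identically zero on $\{0\}\times N$, such
that $(xu,xv,R,g)$ defines a point of $X^0$ whenever $xQ\ne0$. By Lemma
\ref{phase}, for each $\nu$ in a Zariski open subset of $\fh$ there is a point
$(R,g)\in N$ with $R$ conjugate to $\nu$ and $Q(0,R,g)\ne0$. This open subset
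meets all but finitely many of the hyperplanes $\gamma(\nu)=a$, $a\in\IZ$. So
we may choose $\nu$ in it such that $\pm\gamma$ are the only roots with
integral values at $\nu$.

Near the corresponding point $(0,R,g)$ of $\IC\times N$, impose the condition
that the semisimple part of the monodromy $M_x$ be nonregular. This defines a
hypersurface of dimension $2|\Delta|$, no component of which lies in $x=0$. By
(M1) and Lemma \ref{Betti}(i), it contains a point with $x\ne0$ whose data $m$
are stable and whose $M$ is regular. This point lies in $X^0$. By continuity,
the matrices $M'$ and $\bar M'$ of its image have the same $\Had$-invariants as
$M$ and $\bar M$, so they are stable too. Thus $m\notin Z$, and $y$ is
continuous at $m$.

The generalized $1$-eigenspace of $\Ad_M$ is conjugate to
$\fh+\IC e_\gamma+\IC e_{-\gamma}$. The corresponding Levi subgroup is the
centralizer of the semisimple part of $M$, and the unipotent part of $M$ is
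regular in it. The centralizer of $M$ is therefore the product of the centre of
this Levi subgroup and one root subgroup. In particular $y(m)$ acts unipotently
on the generalized eigenspace. At general points near $m$, however, $y=f(M)$
has the fixed eigenvalue $\gamma(r)\ne1$ on the nearby invariant subspace of
$\Ad_M$. This contradicts the continuity of $y$. Hence $r=1$.
\end{proof}

\end{document}
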